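\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\LQ}{LQ}
\DeclareMathOperator{\LR}{LR}
\DeclareMathOperator{\LP}{LP}

\begin{document}
\title{The powers of the monomial ideal of a finite meet-semilattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13D02, 13F55, 06A12}

\begin{abstract}
The regularity functions of the powers of the monomial ideals attached to finite meet-semilattices are classified, as are the sets of exponents for which these powers have a linear resolution or linear relations. A conjecture of Hoa, Nguyen and Trung on defect sequences is also proved.
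\end{abstract}
\maketitle

\section*{Introduction}

Birkhoff's representation theorem turns a finite distributive lattice into a family of sets. Herzog and Hibi \cite{HH} encoded this family in a squarefree monomial ideal and showed that every power of this ideal has a linear resolution. Herzog, Hibi and Zheng \cite{HHZ} carried the construction over to any finite meet-semilattice $\LL$. If $P$ is the set of join-irreducible elements of $\LL$ and each $q\in\LL$ is identified with $\{p\in P: p\le q\}$, then $\LL$ becomes a family of subsets of $P$ which is closed under intersection. Over a field $K$, the ideal $H_\LL\subset S=K[x_p,y_p: p\in P]$ is generated by the monomials
\[
u_q=\prod_{p\in q}x_p\prod_{p\in P\setminus q}y_p,\qquad q\in\LL .
\]

By \cite[Theorem 1.3]{HHZ}, each of the three properties ``linear quotients'', ``linear resolution'' and ``linear relations'' holds for $H_\LL$ exactly when $\LL$ is meet-distributive. (This means that an interval is Boolean whenever its least element is the meet of its coatoms.) Later Chen, Eur, Yang and Zhang \cite{CEYZ} expressed all multigraded Betti numbers of $H_\LL$ through the homology of the intervals of $\LL$. These two results concern the first power only. Our aim is to find out what the theorem of Herzog, Hibi and Zheng becomes for all powers.

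For an ideal $I$ generated in one degree $d$ we call $e(I)=\reg I-d$ the \emph{defect} of $I$, and $(e(I^k))_{k\ge1}$ its \emph{defect sequence}. This sequence is eventually constant \cite{CHT,Ko}. Sturmfels \cite{St} found an ideal with $e(I)=0<e(I^2)$, and Conca \cite{Co} showed that the first positive term can come arbitrarily late. We write
\[
\LQ(\LL)\subseteq\LR(\LL)\subseteq\LP(\LL)
\]
for the sets of those $k\geq1$ for which $H_\LL^k$ has, respectively, linear quotients, a linear resolution, and a linear presentation (that is, linear relations). The following questions will be answered.

\begin{itemize}
\item When is some power of $H_\LL$ linear? Each of the three sets is nonempty if and only if $\LL$ is meet-distributive (Theorem \ref{some}). The reason is that no power of $H_\LL$ has a smaller Betti table than $H_\LL$ itself (Theorem \ref{betti}). A combinatorial test for $k\in\LR(\LL)$ is given in Corollary \ref{test}.
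\medskip
\item Which powers are linear, and what is the regularity of the others? Our main result, Theorem \ref{main}, says that the defect sequences of the ideals $H_\LL$ are exactly the eventually constant sequences with $e_k\ge e_1\geq 0$ for all $k$. Moreover, any three nested sets which contain $1$ and are finite or cofinite occur as $\LQ(\LL)\subseteq\LR(\LL)\subseteq\LP(\LL)$ for a meet-distributive lattice $\LL$. The key is Theorem \ref{one}, which places the nonlinear syzygies of an arbitrary family of sets in one prescribed power of $H_\LL$, while all other powers have linear quotients.
\medskip
\item Which sequences are defect sequences? Hoa, Nguyen and Trung \cite[Introduction]{HNT} conjectured that, for equigenerated ideals $I$ in standard graded algebras $R$, one obtains exactly the convergent sequences of nonnegative integers when $\dim R/I\ge1$, and exactly the weakly decreasing ones when $\dim R/I=0$. They realized the sequences which drop by at least $d$ at each step until they stabilize, in rings that are not polynomial rings. Theorem \ref{conj} proves both halves of the conjecture with monomial ideals in polynomial rings.
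\end{itemize}

The plan of assembling an arbitrary sequence from basic ones, by multiplying ideals in disjoint sets of variables, is taken from the work of H\`a, Nguyen, Trung and Trung on depth functions \cite{HNTT}. The idea of making two decompositions of one lattice point produce a gap in a single degree was suggested by the polytopes of Laso\'n and Micha\l ek \cite{LM}.

\section{Meet-semilattices with a linear power}

For a nonzero ideal $I$ generated in degree $d$ we collect the nonlinear Betti numbers in the polynomial
\[
B(I)=\sum_{i\ge1,\ j\ge1}\beta_{i,\,d+i+j}(I)\,s^it^j .
\]
Thus $I$ has a linear resolution if and only if $B(I)=0$, and otherwise $e(I)$ is the degree of $B(I)$ in $t$. The ideal has linear relations if and only if no monomial $st^j$ occurs in $B(I)$.

For a monomial ideal $I$ and a monomial $\mu$, let $I_{\le\mu}$ be generated by the minimal generators of $I$ which divide $\mu$. The restriction lemma \cite[Lemma 4.4]{HHZ2} gives $\beta_{i,\mu}(I)=\beta_{i,\mu}(I_{\le\mu})$.

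\begin{Theorem}\label{betti}
Let $\LL$ be a finite meet-semilattice with $n$ join-irreducible elements. For all $i,j$ and all $k\ge1$,
\[
\beta_{i,\,kn+j}(H_\LL^k)\ \ge\ \beta_{i,\,n+j}(H_\LL).
\]
In particular $e(H_\LL^k)\ge e(H_\LL)$.
\end{Theorem}

\begin{proof}
By \cite[Theorem 2.1(a)]{HHZ}, every multidegree in which $H_\LL$ has a nonzero Betti number is the least common multiple of some $u_q$ and of monomials $u_{q'}$ with $q'\subset q$. Since $\LL$ is closed under intersection, such a multidegree has the form
\[
\mu=\prod_{p\in q}x_p\prod_{p\in P\setminus r}y_p\qquad\text{with } r\subseteq q \text{ in }\LL .
\]
Put $\mu'=\mu\,u_q^{k-1}$. A product $u_{q_1}\cdots u_{q_k}$ divides $\mu'$ if and only if $r\subseteq q_i\subseteq q$ for all $i$ and the sets $q\setminus q_i$ are pairwise disjoint. In that case it equals $u_q^{k-1}u_{q'}$, where $q'=q_1\cap\dots\cap q_k$ belongs to the interval $[r,q]$. Every $q'\in[r,q]$ arises in this way. Hence
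\[
(H_\LL^k)_{\le\mu'}=u_q^{k-1}\,(H_\LL)_{\le\mu},
\]
and so $\beta_{i,\mu'}(H_\LL^k)=\beta_{i,\mu}(H_\LL)$. The variables $x_p$ dividing $\mu'$ determine $q$, and then $\mu'$ determines $\mu$. Summing over all $\mu$ of degree $n+j$ gives the inequality.
\end{proof}

\begin{Theorem}\label{some}
For a finite meet-semilattice $\LL$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\LL$ is meet-distributive;
\item[(ii)] some power of $H_\LL$ has linear quotients;
\item[(iii)] some power of $H_\LL$ has a linear resolution;
\item[(iv)] some power of $H_\LL$ has linear relations.
\end{enumerate}
\end{Theorem}

\begin{proof}
If (i) holds, then $H_\LL$ has linear quotients by \cite[Theorem 1.3]{HHZ}. The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) hold for every equigenerated monomial ideal. If (iv) holds, then $H_\LL$ has linear relations by Theorem \ref{betti}, and \cite[Theorem 1.3]{HHZ} gives (i).
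\end{proof}

The definition of $H_\LL$ makes sense for any nonempty family $\CC$ of subsets of a finite set $D$. We write $H_\CC=(u_T: T\in\CC)\subset K[x_p,y_p:p\in D]$. The family \emph{shatters} $U\subseteq D$ if every subset of $U$ has the form $T\cap U$ with $T\in\CC$. It is \emph{ample} if it shatters exactly $|\CC|$ sets; see \cite{CCMW}. The next statement is implicit in the work of Yang \cite{Y}, who studied the ideals $H_\CC$ and found the Artinian reduction used in the proof.

\begin{Proposition}\label{ample}
The ideal $H_\CC$ has a linear resolution if and only if $\CC$ is ample.
\end{Proposition}

\begin{proof}
Let $\Sigma$ be the simplicial complex on the variables whose facets are the complements of the supports of the $u_T$. By the Eagon--Reiner theorem \cite{ER}, $H_\CC$ has a linear resolution if and only if $K[\Sigma]$ is Cohen--Macaulay. This ring has dimension $|D|$ and multiplicity $|\CC|$. Its quotient by the $|D|$ linear forms $x_p-y_p$ has as a basis the monomials $\prod_{p\in U}x_p$ with $U$ shattered. So these forms are a system of parameters, and $K[\Sigma]$ is Cohen--Macaulay if and only if the length of the quotient equals $|\CC|$.
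\end{proof}

From now on sets are identified with their $0/1$-vectors, and we put
\[
k\CC=\{T_1+\dots+T_k: T_1,\dots,T_k\in\CC\}.
\]

\begin{Corollary}\label{test}
The power $H_\LL^k$ has a linear resolution if and only if the sets $\{(p,j): p\in P,\ 1\le j\le a_p\}$, with $a\in k\LL$, form an ample family. In particular $\LR(\LL)$ does not depend on $K$.
\end{Corollary}

\begin{proof}
The generators of $H_\LL^k$ are the monomials $\prod_p x_p^{a_p}y_p^{k-a_p}$ with $a\in k\LL$. Polarize them, numbering the copies of $x_p$ by $1,2,\dots,k$ and those of $y_p$ by $k,k-1,\dots,1$. The result is the ideal of the stated family, and polarization preserves Betti numbers.
\end{proof}

Three families will serve to separate the three linearity properties.

\begin{Example}\label{three}
(a) For $\CC=\{\emptyset,\{1,2\}\}$ we get $H_\CC=(y_1y_2,x_1x_2)$. This ideal has defect $1$ and does not have linear relations.

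(b) Let $\CC$ consist of the six nonempty proper subsets of $\{1,2,3\}$. They form a hexagon in the $3$-cube, and this hexagon meets each proper face of the cube in a path or not at all. Hence the filled hexagon supports a cellular resolution \cite{BS}
\[
0\to S(-6)\to S(-4)^6\to S(-3)^6\to H_\CC\to0 .
\]
So $H_\CC$ has linear relations and defect $1$.

(c) Using a construction of Hall, Chalopin, Chepoi, Moran and Warmuth \cite[Section 4]{CCMW} obtained an ample family $\CC$ with $|\CC|>1$ such that $\CC\setminus\{T\}$ is ample for no $T\in\CC$. By Proposition \ref{ample}, $H_\CC$ has a linear resolution. It does not have linear quotients, since otherwise omitting the last generator would leave an ideal with a linear resolution.
\end{Example}

\section{Slices and linear quotients}

Let $E$ be a finite set and $\emptyset\neq X\subseteq\{0,\dots,k\}^E$. We put
\[
u_a=\prod_{p\in E}x_p^{a_p}y_p^{k-a_p},\qquad I(X)=(u_a: a\in X),
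\]
so that $H_\CC^k=I(k\CC)$. Increasing $k$ only multiplies $I(X)$ by a monomial, which changes neither $B(I(X))$ nor the linear quotients property. We write $|a|=\sum_p|a_p|$, and $\epsilon_p$ denotes a unit vector.

The monomial $u_b/\gcd(u_a,u_b)$ is the product of the $x_p^{b_p-a_p}$ with $b_p>a_p$ and the $y_p^{a_p-b_p}$ with $a_p>b_p$. Hence an ordering of $X$ gives linear quotients if and only if it satisfies the following condition.
\begin{itemize}
\item[$(*)$] If $b$ precedes $a$, then some $a'\in X$ which precedes $a$ is obtained from $a$ by moving one coordinate by one unit towards $b$.
\end{itemize}
A \emph{box} is a product of intervals of integers. Since $a'$ lies in every box containing $a$ and $b$, condition $(*)$ passes to the intersection of $X$ with a box.

\begin{Lemma}\label{star}
If $X$ is a union of boxes with a common point $w$, then $I(X)$ has linear quotients.
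\end{Lemma}

\begin{proof}
Order $X$ by increasing $|a-w|$, and let $b$ precede $a$. If every $a_p$ were between $b_p$ and $w_p$, then $|b-w|=|b-a|+|a-w|>|a-w|$, which is impossible. So for some $p$ we have $a_p>\max(b_p,w_p)$ or $a_p<\min(b_p,w_p)$. Move $a_p$ by one unit towards $w_p$. The new point lies in any box containing $a$ and $w$, and it is as required in $(*)$.
\end{proof}

Now let $E=U^-\sqcup U^+\sqcup D$. The \emph{slice} of $X$ over $z\in\{0,\dots,k\}^{U^-\cup U^+}$ is the set $X_z$ of all $a\in\{0,\dots,k\}^D$ with $(z,a)\in X$. We call $X$ \emph{monotone} if
\[
X_z\subseteq X_{z-\epsilon_p}\ \text{ for } p\in U^-,\ z_p>0,\qquad
X_z\subseteq X_{z+\epsilon_p}\ \text{ for } p\in U^+,\ z_p<k .
\]
Let $\nu(z)$ count the $p\in U^-$ with $z_p>0$ and the $p\in U^+$ with $z_p<k$. If a family $\CC$ is closed under deleting elements of $U^-$ and under adding elements of $U^+$, then $k\CC$ is monotone for all $k$. The next lemma is an iterated Betti splitting in the sense of \cite{FHV}.

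\begin{Lemma}\label{slices}
Let $X$ be monotone, and let $z$ run over the points with $X_z\ne\emptyset$. Then
\[
B(I(X))=\sum_z(1+s)^{\nu(z)}B(I(X_z)),
\]
and $I(X)$ has linear quotients if and only if all $I(X_z)$ do.
\end{Lemma}

\begin{proof}
Exchanging $x_p$ and $y_p$ for $p\in U^+$, we may assume $U^+=\emptyset$. Slicing in one coordinate leaves sets which are monotone in the others, so by induction we may assume $U^-=\{p\}$. Write $x=x_p$, $y=y_p$, and let $X_0\supseteq\dots\supseteq X_r$ be the nonempty slices. Let $I_j$ be the extension of $I(X_j)$ to the whole polynomial ring, and put $J_j=\sum_{i\le j}x^iy^{k-i}I_i$. Then $J_0=y^kI_0$ and $J_r=I(X)$.

Let $j\geq1$. All monomials in $J_{j-1}$ are divisible by $y^{k-j+1}$, and $I_j\subseteq I_{j-1}$. Hence $J_{j-1}\cap x^jy^{k-j}I_j=x^jy^{k-j+1}I_j$, and
\[
J_j/J_{j-1}\cong x^jy^{k-j}\,(I_j/yI_j).
\]
The minimal resolution of this module is that of $I_j$, shifted and tensored with the Koszul complex on $y$. All its multidegrees have $x$-degree $j$, whereas those in the minimal resolution of $J_{j-1}$ have $x$-degree less than $j$. So the connecting maps in the long exact Tor sequence vanish, and $B(J_j)=B(J_{j-1})+(1+s)B(I_j)$. This proves the formula.

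Each slice is the intersection of $X$ with a box, so it inherits $(*)$. Conversely, list the slices in the order $X_0,\dots,X_r$, each in an order satisfying $(*)$. If $b$ lies in an earlier slice than $a$, then $a'=a-\epsilon_p$ is as required.
\end{proof}

\begin{Lemma}\label{product}
Let $I$ and $I'$ be equigenerated ideals in disjoint sets of variables. Then $e(II')=e(I)+e(I')$, and $II'$ has linear relations if and only if both factors do. If $I=I(X)$ and $I'=I(X')$, then $II'$ has linear quotients if and only if both factors do.
\end{Lemma}

\begin{proof}
The minimal resolution of $II'\cong I\otimes_KI'$ is the tensor product of the two minimal resolutions, which gives the first two assertions. For the last one, note that $II'=I(X\times X')$. The lexicographic product of two orders satisfying $(*)$ satisfies $(*)$, and $X$ and $X'$ are slices of $X\times X'$.
\end{proof}

In our examples $\LL$ will be an intersection-closed family of subsets of a set $P$ which contains $\emptyset$ and all singletons. The join-irreducible elements are then the singletons, so the two meanings of $H_\LL$ agree.

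\begin{Example}
Let $\LL$ consist of the subsets of $\{1,2\}$, the subsets of $\{3,4\}$, and the sets $F\cup\{5\}$ with $F\subseteq\{1,3\}$ or $F\subseteq\{2,4\}$. Take $U^-=\{1,2,3,4\}$ and $D=\{5\}$. The nonempty slices of $\LL$ are boxes, so $H_\LL$ has linear quotients and $\LL$ is meet-distributive. The slice of $2\LL$ over $(1,1,1,1)$ is $\{0,2\}$, with ideal $(y_5^2,x_5^2)$. Thus $H_\LL^2$ does not have linear relations.
\end{Example}

\section{A lattice with one exceptional power}

We say that two equigenerated monomial ideals have the same \emph{type} if they have the same defect, both or neither have linear quotients, and both or neither have linear relations. This section is devoted to the following result.

\begin{Theorem}\label{one}
Let $\CC$ be a nonempty family of subsets of a finite set $D$, and let $m\ge2$. There is a finite meet-distributive lattice $\LL$ such that
\begin{enumerate}
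\item[(a)] $H_\LL^k$ has linear quotients for all $k\ne m$;
\item[(b)] $H_\LL^m$ has the same type as $H_\CC$, and $B(H_\LL^m)=(1+s)^{\nu}B(H_\CC)$ with $\nu=(m+1)(m^{|\CC|}+1)$.
\end{enumerate}
\end{Theorem}

We first construct $\LL$. Put $Z=\mathbb{Z}/(m+1)\mathbb{Z}$ and
\[
V=\{1,\dots,m\}^{\CC}\times Z .
\]
An element $v\in V$ has a coordinate $v_T$ for each $T\in\CC$, and a last coordinate in $Z$. The sets $A_{T,i}=\{v: v_T=i\}$ are called \emph{blocks}. For $j\in Z$, the \emph{level} $V_j$ is the set of elements with last coordinate $j$.

For each $T$ the blocks $A_{T,1},\dots,A_{T,m}$ partition $V$, and blocks belonging to different $T$ are distinct and meet. Every block contains exactly the fraction $1/m$ of each level. So no block contains another, and, as there are at least three levels, no block lies in a union of two levels. For $F\subseteq V$ we set
\[
\lambda(F)=\bigcup\{T\in\CC: A_{T,1}\subseteq F\}\subseteq D .
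\]
Then $\lambda$ preserves inclusions, $\lambda(A_{T,1})=T$, and $\lambda(A_{T,i})=\emptyset$ for $i>1$.

Let $G=\{g_j: j\in Z\}$ be a set of new elements, and put $P=V\sqcup G\sqcup D$. We write subsets of $P$ as triples $(F,\Gamma,W)$. Let $\LL$ consist of the triples with $\lambda(F)\subseteq W$ which satisfy at least one of the following conditions:
\begin{enumerate}
\item[(L1)] $F$ is a proper subset of a block, or $F$ is a block and $W=\lambda(F)$;
\item[(L2)] $F\subseteq V_j\cup(A\cap V_{j+1})$ for some $j\in Z$ and some block $A$;
\item[(L3)] $F\subseteq V_j\cup V_{j+1}$ for some $j\in Z$ with $g_j\in\Gamma$;
\item[(L4)] $\Gamma=G$.
\end{enumerate}

\begin{Lemma}\label{lattice}
The family $\LL$ contains $\emptyset$, $P$ and all singletons. It is closed under intersection, under deleting elements of $V$, and under adding elements of $G$.
\end{Lemma}

\begin{proof}
Sets with at most one element satisfy (L2) and have $\lambda(F)=\emptyset$, and $P$ satisfies (L4). The last two closure properties are visible in the definition.

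Consider the intersection of two members of $\LL$. It satisfies $\lambda(F)\subseteq W$, because $\lambda$ preserves inclusions. Conditions (L1) and (L2) pass from a triple to each of its subsets satisfying $\lambda(F)\subseteq W$. So we may assume that each of the two members satisfies (L3) or (L4). If one of them satisfies (L4), the intersection inherits the condition of the other. If both satisfy (L3) with the same $j$, so does the intersection. If they satisfy (L3) with $j\ne j'$, then $\{j,j+1\}$ and $\{j',j'+1\}$ have at most one common element, since $|Z|\ge3$. In this case the intersection satisfies (L2).
\end{proof}

Thus $\LL$ is a lattice, and $k\LL$ is monotone for $U^-=V$ and $U^+=G$. To describe its slices, call a pair $(F,\Gamma)$ \emph{admissible} if $(F,\Gamma,W)\in\LL$ for some $W$. The pair is \emph{rigid} if $F$ is a block and $\Gamma\ne G$. In that case $W=\lambda(F)$ is the only possible choice. For every other admissible pair, all $W$ with $\lambda(F)\subseteq W\subseteq D$ are possible. We call a pair \emph{free} if it satisfies (L2) or (L3). A free pair is not rigid and has $\lambda(F)=\emptyset$, so it allows every $W\subseteq D$.

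A \emph{decomposition} of $(z,\gamma)\in\{0,\dots,k\}^{V\cup G}$ is a sequence $c$ of $k$ admissible pairs with sum $(z,\gamma)$. As the sets $W$ of these pairs vary, their sum runs through the box $[\underline c,\overline c\,]$ given, for $p\in D$, by
\begin{align*}
\underline c_p&=\#\{\text{pairs of $c$ with } p\in\lambda(F)\},\\
\overline c_p&=k-\#\{\text{rigid pairs of $c$ with } p\notin\lambda(F)\}.
\end{align*}
The slice of $k\LL$ over $(z,\gamma)$ is the union of the boxes of all decompositions. We write $\one$ for the vector of the set $V$.

\begin{Lemma}\label{exceptional}
The slice of $m\LL$ over $(\one,0)$ is $\CC$.
\end{Lemma}

\begin{proof}
In a decomposition of $(\one,0)$ all $\Gamma$ are empty, and the $m$ sets $F$ partition $V$. Each of them is contained in a block or in a set $V_j\cup(A\cap V_{j+1})$. Sets of both kinds have exactly $|V|/m$ elements, so each part is equal to such a set.

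Suppose that one part is of the second kind. It contains a level and hence meets every block, so all parts are of the second kind. Their $m$ indices $j$ are distinct, and one residue, say $j+1$, is not among them. The level $V_{j+1}$ then meets only the part with index $j$, which does not contain it. This is a contradiction.

So the parts are $m$ disjoint blocks, that is, they are $A_{T,1},\dots,A_{T,m}$ for some $T\in\CC$. Every $T$ gives such a decomposition, and its box is the single point $T$.
\end{proof}

\begin{Lemma}\label{others}
If $(k,z,\gamma)\ne(m,\one,0)$, then the slice of $k\LL$ over $(z,\gamma)$ is empty or is a union of boxes with a common point.
\end{Lemma}

\begin{proof}
For $p\in D$ let $N_p$ be the set of $v\in V$ such that $v_T=1$ for all $T\in\CC$ containing $p$. This set meets every level. Put
\[
w_p=\min\{z_v: v\in N_p\}.
\]
If $p\in\lambda(F)$, then $N_p\subseteq F$. Hence $\underline c\le w$ for every decomposition $c$.

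Given a decomposition $c_0$, consider the decompositions whose box contains the box of $c_0$, and choose one, $c$, with the least number of rigid pairs. It suffices to show that $w_p\le\overline c_p$ for each $p\in D$.

\emph{Case 1: for each $T\in\CC$ there is a block $A_{T,i(T)}$ which occurs in no rigid pair of $c$.} Choose $v\in N_p$ with $v_T=i(T)$ for all $T$ not containing $p$. If the block of a rigid pair of $c$ contains $v$, then it must be $A_{T,1}$ for some $T$ containing $p$. So the rigid pairs with $p\notin\lambda(F)$ do not contribute to $z_v$, and $w_p\le z_v\le\overline c_p$.

\emph{Case 2: for some $T$, the decomposition $c$ contains rigid pairs $(A_{T,i},\Gamma_i)$ for all $i=1,\dots,m$.} A part of $c$ which includes these $m$ pairs cannot be replaced by equally many free pairs with the same sum. Indeed, the new box would contain the old one, and there would be fewer rigid pairs.

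Suppose that $g_j\in\Gamma_i$ for some $i$ and $j$. Then we could replace $A_{T,i}$ by $V_j\cup V_{j+1}$ and the other $m-1$ blocks by the remaining $m-1$ levels, keeping the sets $\Gamma_1,\dots,\Gamma_m$. The new pairs would be free. Hence all $\Gamma_i$ are empty. Since $(k,z,\gamma)\ne(m,\one,0)$, it follows that $k>m$.

Let $(F,\Gamma)$ be one of the other $k-m$ pairs of $c$, and put $F_j=V_j\cup(F\cap V_{j+1})$ for $j\in Z$. Then
\[
\sum_{j\in Z}F_j=\one+F=A_{T,1}+\dots+A_{T,m}+F .
\]
If $\Gamma=G$, these $m+1$ pairs of $c$ could be replaced by the pairs $(F_j,\{g_j\})$, which satisfy (L3). If $F$ lies in a block, they could be replaced by $(F_0,\Gamma)$ and the pairs $(F_j,\emptyset)$ with $j\ne0$, which satisfy (L2). Both cases are therefore excluded, and $(F,\Gamma)$ is free.

So all the other $k-m$ pairs are free, and $\overline c_p\ge k-m$. Fix one of them, $(F,\Gamma)$. As $F$ lies in two levels, there is some $v\in N_p\setminus F$. Then
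\[
w_p\le z_v\le 1+(k-m-1)\le\overline c_p. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By Lemmas \ref{others} and \ref{star}, the ideal of every nonempty slice of $k\LL$ has linear quotients, with the possible exception of the slice of $m\LL$ over $(\one,0)$. That slice is $\CC$, by Lemma \ref{exceptional}, and $\nu(\one,0)=|V|+|G|=\nu$. Now (a) and (b) follow from Lemma \ref{slices}. In particular $H_\LL$ has linear quotients, so $\LL$ is meet-distributive by Theorem \ref{some}.
\end{proof}

The exceptional behaviour can also be made permanent.

\begin{Corollary}\label{tail}
For $\CC$ and $m$ as in Theorem \ref{one}, there is a finite meet-distributive lattice $\LL'$ such that $H_{\LL'}^k$ has linear quotients for $k<m$ and has the same type as $H_\CC$ for all $k\ge m$.
\end{Corollary}

\begin{proof}
Adjoin a new least element to the lattice $\LL$ of Theorem \ref{one}. The old least element becomes a new join-irreducible element $o$, and
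\[
\LL'=\{\emptyset\}\cup\{q\cup\{o\}: q\in\LL\}.
\]
The slice of $k\LL'$ over $z_o=j$ is $j\LL$, where $0\LL=\{0\}$. Since $\emptyset\in\LL$, these slices increase with $j$. The assertions on the powers follow from Lemma \ref{slices} with $U^+=\{o\}$, and $\LL'$ is meet-distributive by Theorem \ref{some}.
\end{proof}

\section{The regularity function of $H_\LL$}

We can now give the classification.

\begin{Theorem}\label{main}
Let $(e_k)_{k\ge1}$ be a sequence of nonnegative integers.
\begin{enumerate}
\item[(a)] The following are equivalent:
\begin{enumerate}
\item[(i)] $\reg H_\LL^k=k|P|+e_k$ for all $k$, for some finite meet-semilattice $\LL$;
\item[(ii)] the same holds for some finite lattice $\LL$;
\item[(iii)] the sequence is eventually constant, and $e_k\ge e_1$ for all $k$.
\end{enumerate}
In {\em (i)} and {\em (ii)}, $\LL$ is meet-distributive if and only if $e_1=0$.
\item[(b)] If $\LL$ is not meet-distributive, then $\LQ(\LL)$, $\LR(\LL)$ and $\LP(\LL)$ are empty. If $\LL$ is meet-distributive, then all three contain $1$, and each of $\LR(\LL)$ and $\LP(\LL)$ is finite or cofinite.
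\item[(c)] Let $1\in\Lambda_1\subseteq\Lambda_2\subseteq\Lambda_3$ be sets of positive integers, each finite or cofinite. Suppose that $(e_k)$ is eventually constant and $\Lambda_2=\{k: e_k=0\}$. Then there is a finite meet-distributive lattice $\LL$ with defect sequence $(e_k)$ and with
\[
\LQ(\LL)=\Lambda_1,\qquad\LR(\LL)=\Lambda_2,\qquad\LP(\LL)=\Lambda_3 .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(b) We recall the argument of \cite{CHT,Ko}. If $I$ is generated in degree $d$, then $\bigoplus_k\Tor_i^S(K,I^k)$ is a finitely generated module over the standard graded fiber ring of $I$. It is the direct sum of the submodules $\bigoplus_k\Tor_i^S(K,I^k)_{dk+i+j}$, so only finitely many of these are nonzero, and each has a Hilbert polynomial. Hence the set of monomials occurring in $B(I^k)$ is the same for all large $k$. The remaining claims are Theorem \ref{some} and \cite[Theorem 1.3]{HHZ}.

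(c) For each $k\ge2$ choose a family $\CC_k$ as follows:
\begin{itemize}
\item for $k\in\Lambda_1$, a family with one member;
\item for $k\in\Lambda_2\setminus\Lambda_1$, the family of Example \ref{three}(c);
\item for $k\in\Lambda_3\setminus\Lambda_2$, the product of $e_k$ copies of Example \ref{three}(b);
\item for $k\notin\Lambda_3$, the product of $e_k$ copies of Example \ref{three}(a).
\end{itemize}
By Lemma \ref{product}, $H_{\CC_k}$ has the type which is required of $H_\LL^k$. There is $r\ge2$ such that we may take $\CC_k=\CC_r$ for all $k\ge r$. For $2\le m<r$ let $\LL_m$ be the lattice which Theorem \ref{one} attaches to $(\CC_m,m)$, and let $\LL_r$ be the lattice which Corollary \ref{tail} attaches to $(\CC_r,r)$. Put $\LL=\LL_2\times\dots\times\LL_r$.

The set of join-irreducible elements of $\LL$ is the disjoint union of those of the factors. So $H_\LL^k=H_{\LL_2}^k\cdots H_{\LL_r}^k$, and the factors involve disjoint sets of variables. For $k=1$ all factors have linear quotients, whence $\LL$ is meet-distributive. For $k\ge2$ one factor has the type of $H_{\CC_k}$ and the others have linear quotients. Lemma \ref{product} completes the proof of (c).

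(a) The implication (ii) $\Rightarrow$ (i) is clear. The implication (i) $\Rightarrow$ (iii) follows from Theorem \ref{betti} and the proof of (b), and the last sentence of (a) is \cite[Theorem 1.3]{HHZ}.

Assume (iii). By (c), the sequence $(e_k-e_1)$ is realized by a lattice. In view of Lemma \ref{product}, it remains to find a lattice $\LL_0$ with $e(H_{\LL_0}^k)=1$ for all $k$, and to multiply by $e_1$ copies of it. Take
\[
\LL_0=\{\emptyset,\{1\},\{2\},\{3\},\{1,2\},\{1,2,3\}\}.
\]
The set $k\LL_0$ is monotone for $U^-=\{3\}$, and its slice over $j$ is
\[
X_j=\{a\in\{0,\dots,k\}^2: |a_1-a_2|\le k-j\}.
\]
For $j<k$, order $X_j$ by increasing $a_1+a_2$, and let $b$ precede $a$. If both coordinates of $b$ are smaller than those of $a$, lower a largest coordinate of $a$. Otherwise we may assume $b_1<a_1$ and $b_2\ge a_2$. Then we lower $a_1$, noting that $b_1-b_2\le a_1-1-a_2<a_1-a_2$. In both cases the new point lies in $X_j$, so $(*)$ holds.

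Finally, $I(X_k)=(x_1x_2,y_1y_2)^k$ has the resolution
\[
0\to S(-2k-2)^k\to S(-2k)^{k+1},
\]
and thus defect $1$. Lemma \ref{slices} gives $e(H_{\LL_0}^k)=1$.
\end{proof}

For instance, there is a meet-distributive lattice $\LL$ for which $H_\LL^k$ fails to have a linear resolution exactly when $k$ is a prime below $100$. In contrast with Corollary \ref{test}, the regularity of a nonlinear power may depend on the field. To see this, let $\CC$ consist of the faces and the vertex set of the six-vertex triangulation of the real projective plane. By the formula of \cite{CEYZ}, $e(H_\CC)$ is $3$ in characteristic $2$ and is $2$ otherwise, and Theorem \ref{one} transfers these values to $H_\LL^m$.

\section{On the defect sequences of equigenerated ideals}

Defect sequences are eventually constant in every standard graded algebra, and they are weakly decreasing when $\dim R/I=0$; see \cite[Proposition 1.1]{EH} and \cite{HNT}. The conjecture of Hoa, Nguyen and Trung therefore amounts to an existence statement, and it follows from the next theorem. Part (a) is a consequence of Theorem \ref{main}, while part (b) needs a separate construction.

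\begin{Theorem}\label{conj}
Let $(e_k)_{k\ge1}$ be a sequence of nonnegative integers.
\begin{enumerate}
\item[(a)] If it is eventually constant, then it is the defect sequence of an equigenerated squarefree monomial ideal $I$ in a polynomial ring $R$ with $\dim R/I\ge1$.
\item[(b)] If it is weakly decreasing, then for each $d\ge2e_1+2$ it is the defect sequence of a monomial ideal $I$ generated in degree $d$ in a polynomial ring $R$ with $\dim R/I=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Theorem \ref{main} gives a lattice $\LL$ with defect sequence $(0,e_2,e_3,\dots)$. The edge ideal $J$ of the $5$-cycle has $\reg J=3$ and $\reg J^k=2k$ for $k\ge2$ by \cite{BHT}, so its defect sequence is $(1,0,0,\dots)$. Let $I$ be the product of $H_\LL$ and $e_1$ copies of $J$, all in disjoint sets of variables, and apply Lemma \ref{product}. Since $I\subseteq(x_p,y_p)$ and there are more than two variables, $\dim R/I\geq1$.

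(b) Choose $r$ with $e_k=e_r$ for all $k\ge r$. The ring $R$ has $r$ groups of variables. For $i<r$ the $i$th group is $x_i,z_{i,1},\dots,z_{i,di-1}$, and $M_i$ is the set of divisors of
\[
\mu_i=x_i^{e_i}z_{i,1}\cdots z_{i,di-1}.
\]
The last group is $x_r,z_r$, and $M_r$ is the set of monomials $x_r^az_r^b$ with $a\le e_r$. Let $I$ be generated by all monomials of degree $d$, except those which for some $i$ belong to $M_i$ and are divisible by $x_i$. As $d>e_1$, the ideal $I$ contains the $d$th power of every variable. So $\dim R/I=0$, and $\reg I^k$ is the least $t$ with $\mm^t\subseteq I^k$, where $\mm$ is the graded maximal ideal.

We use two observations.
\begin{enumerate}
\item[(1)] A monomial in $M_i$ lies in $I^k$ if and only if its degree in the $z$-variables is at least $dk$. Indeed, the generators of $I$ which divide it are exactly its divisors of degree $d$ that do not involve $x_i$.
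\item[(2)] A monomial which lies in no $M_i$ has a divisor $u_0$ of degree at most $e_1+2$ which lies in no $M_i$. One can take a product of two variables from different groups, or some $x_i^{e_i+1}$, or some $z_{i,j}^2$. Every multiple of $u_0$ of degree at least $d$ belongs to $I$.
\end{enumerate}
Together they show that $\mm^{d+e_1}\subseteq I$.

By (1), the ideal $I^k$ does not contain $\mu_k$ if $k<r$, and does not contain $x_r^{e_r}z_r^{dk-1}$ if $k\ge r$. These monomials have degree $dk+e_k-1$, so $\reg I^k\ge dk+e_k$.

Conversely, let $u$ be a monomial of degree $dk+e_k$. Suppose first that $u\in M_i$. If $i<r$, then $\deg u\le di+e_i-1<d(i+1)$, so $k\le i$. Hence $e_i\le e_k$, and this also holds for $i=r$. Thus $u$ has degree at least $dk$ in the $z$-variables, and $u\in I^k$ by (1).

If $u$ lies in no $M_i$, take $u_0$ as in (2). We can divide $u/u_0$ successively by $k-1$ generators of $I$, because before each step the degree is at least $2d-e_1-2\ge d+e_1$. What remains of $u$ is a multiple of $u_0$ of degree $d+e_k$, and so belongs to $I$. Hence $u\in I^k$ in this case as well.
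\end{proof}

Two questions are not settled here.
\begin{enumerate}
\item[(1)] Is $\LQ(\LL)$ always finite or cofinite? An affirmative answer would show that Theorem \ref{main}(c) lists all possible triples for meet-distributive $\LL$. The finiteness argument used for $\LR(\LL)$ and $\LP(\LL)$ does not apply to linear quotients.
\item[(2)] Which defect sequences occur in polynomial rings when the degree of the generators is fixed in advance? In Theorem \ref{conj} the degree depends on the sequence.
\end{enumerate}

\end{document}
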